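\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem*{theoremu}{Theorem}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{setup}[subsubsection]{Setup}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
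\newcommand{\sI}{\mathscr{I}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\RG}{\mathbf{R}\underline{\Gamma}^\dagger}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\cons}{\mathrm{cons}}
\renewcommand{\sp}{\mathrm{sp}}
\newcommand{\isomto}{\overset{\cong}{\longrightarrow}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator*{\colim}{colim}

\title{A short proof of the overconvergent Riemann--Hilbert correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, I give a short proof of Lazda's theorem that, on any smooth formal scheme, overholonomic complexes of arithmetic $\sD$-modules of Frobenius type are equivalent to constructible complexes of isocrystals of Frobenius type. The functor is rewritten as a tensor product, and both sides are shown to be locally generated by isocrystals on complements of hypersurfaces. For these generators, full faithfulness follows from $\sD^\dagger$-coherence alone, by Baire's theorem and a Poincar\'e lemma.
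\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

On a smooth complex variety, the Riemann--Hilbert correspondence allows one to pass freely between regular holonomic $\sD$-modules and constructible sheaves. The $p$-adic cohomology of varieties in characteristic $p$ also has two kinds of coefficients. On a smooth formal scheme $\fP$ there are Berthelot's arithmetic $\sD$-modules \cite{Ber02}, whose finiteness properties were established by Caro and Caro--Tsuzuki \cite{Car09,CT12}. On its generic fibre $\fP_K$ there are Le Stum's constructible isocrystals \cite{LS16}, which are assembled from the coefficients of rigid cohomology.

Le Stum predicted that the two theories should be equivalent, and treated the case of proper curves \cite{LS14}. Abe and Lazda built a functor from the second to the first in all dimensions \cite{AL22}. Lazda then defined a completed pullback functor $\sp^!$ in the opposite direction, and proved the following as the main result of \cite{Laz23}.

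\begin{theoremu}[\ref{theo: main}]
For every smooth formal scheme $\fP$, the functor $\sp^!$ gives an equivalence
\[ \bD^b_{\hol,F}(\fP)\isomto \bD^b_{\cons,F}(\fP) \]
from overholonomic complexes of Frobenius type to constructible complexes of Frobenius type.
\end{theoremu}

The proof in \cite{Laz23}, which is the only one I know of, has two halves. To show that $\sp^!$ takes constructible values, it uses alterations, pushforwards with compact support and their trace maps, independence of the frame for constructible complexes, and a delicate proof that constructible isocrystals are stable under extensions. To show full faithfulness, it applies semistable reduction \cite{Ked11}, passes to logarithmic $\sD^\dagger$-modules, and proves a vanishing theorem in log rigid cohomology using nilpotence of residues.

My aim here is to replace all of these steps by three observations. The first is that $\sp^!$ is, up to a shift, the tensor product with an explicit sheaf of differential operators of infinite order. Taylor's formula for these operators then supplies all the convergent stratifications that are needed. The second is that, by Noether normalisation, an isocrystal on a subvariety of the special fibre $P$ is generically a direct summand of one that extends to an \emph{open} subset of $P$. Locally, therefore, it is enough to consider isocrystals on complements of hypersurfaces, and $\sp^!$ never has to be compared with a pushforward. The third is that full faithfulness for such isocrystals requires no information about their monodromy.

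\begin{theoremu}[\ref{theo: ff}]
Let $\fP$ be affine and connected, with \'etale co-ordinates. Let $\cM$ be the $\sD^\dagger$-module attached to an isocrystal on the complement of a hypersurface $V(f)\subset P$, overconvergent along $V(f)$, and suppose that $\cM$ is coherent. Then
\[ \Hom(\cM,\cN)\isomto\Hom(\sp^!\cM,\sp^!\cN) \]
for every bounded coherent complex $\cN$.
\end{theoremu}

The idea is as follows. A finite projective resolution of $\cM$ is an increasing union of complexes of Banach modules. By Baire's theorem, the transition maps of this system factor through vector bundles, up to homotopy and locally on $\fP_K$. It follows that continuous and arbitrary $\cO$-linear maps out of the system compute the same cohomology. For continuous maps, the comparison between $\sD^\dagger$-linearity and horizontality is the Poincar\'e lemma on an open polydisc.

From \cite{Laz23} I take only definitions. The results that I quote are collected in \S\ref{sec: prelim}. The deepest are the d\'evissage theorem of Caro and the overholonomicity theorem of Caro--Tsuzuki, which \cite{Laz23} also takes as its starting point. Their proofs use alterations and semistable reduction, so these tools remain in the foundations of the subject, but they are not used again here. I do not revisit the further results of \cite{Laz23} on t-structures and cohomological operations.

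Let me mention two recent related works. Qin \cite{Qin26} describes sheaves on an arithmetic de\thinspace Rham stack both as solid crystals and as solid arithmetic $\sD$-modules, without making a precise comparison with the overholonomic theory. Kolar \cite{Kol26} embeds coherent $\sD^\dagger$-modules into a solid category. Morphisms in those categories respect the topology by construction. In the theorem above the target consists of abstract sheaves, so an automatic continuity statement is required.

The article is organised as follows. After the preliminaries of \S\ref{sec: prelim}, I find local generators for both categories in \S\ref{sec: generators}. In \S\ref{sec: tensor} I describe $\sp^!$ as a tensor product, and in \S\ref{sec: isocrystals} I prove the factorisation result and use it to calculate $\sp^!$ on the generators. Full faithfulness for these is proved in \S\ref{sec: ff}, and the correspondence is deduced in \S\ref{sec: RH}.

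\subsection*{Acknowledgements}
Several ideas used here are borrowed. The functor $\sp^!$ comes from \cite{Laz23}, where the underlying construction is credited to Abe. Sheaves similar to the $\sR_\eta$ of \S\ref{sec: tensor} occur in Bode's work \cite{Bod21}. Pushing an isocrystal forward to affine space is a device of Kedlaya, see for example \cite[\S4.1]{Ked08}, and it relies on a construction of Tsuzuki \cite{Tsu02}. Lemma \ref{lemma: baire} is a form of Grothendieck's factorisation argument for inductive limits of Banach spaces. Lemma \ref{lemma: poincare} is a convergent version of the Poincar\'e lemma for linearisations from \cite{Gro68}, of a kind familiar in rigid cohomology.

\subsection*{Notation and conventions}
\begin{itemize}
\item $\cV$ is a complete discrete valuation ring with uniformiser $\varpi$, perfect residue field $k$ of characteristic $p$, and fraction field $K$ of characteristic $0$, with $|p|=p^{-1}$. I fix $q=p^\nu$ and a lift $\sigma$ to $\cV$ of the $q$-power Frobenius.
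\item $\fP$ is a smooth, separated formal $\cV$-scheme of finite type, with special fibre $P$, adic generic fibre $\fP_K$, and specialisation map $\sp\colon\fP_K\to\fP$. An analytic variety is a separated adic space locally of finite type over $K$.
\item I write $\sD^\dagger$ for $\sD^\dagger_{\fP\Q}$, and $\sD$ for the ring of finite order differential operators on $\fP_K$. Sheaf-theoretic inverse images are omitted inside tensor products.
\item A \emph{Frobenius structure} on an object $M$ is an isomorphism $F^{n*}M\cong M$ for some $n\geq1$. An overholonomic module (resp.\ constructible isocrystal) is \emph{of Frobenius type} if it is an iterated extension of overholonomic modules (resp.\ constructible isocrystals) admitting Frobenius structures. A complex is of Frobenius type when each of its cohomology sheaves is.
\item $\fP$ is \emph{small} if it is affine and connected, and has \'etale co-ordinates $t_1,\ldots,t_d$. Non-empty intersections of small opens are small. For small $\fP$, I put $A=\cO(\fP_K)$, with its supremum norm. This is a domain, on which the operators $\partial^{[\alpha]}=\partial^\alpha/\alpha!$ have norm at most $1$.
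\item The letters $\eta,\zeta,\lambda,\mu$ denote elements of $p^{\Q}\cap(0,1)$. Limits and colimits are taken as they increase to $1$.
\item A \emph{thick} subcategory is a strictly full triangulated subcategory closed under direct summands.
\end{itemize}

\section{Preliminaries}\label{sec: prelim}

In this section I recall the two categories to be compared, state the results quoted about them, and prove a lemma on Banach spaces.

\subsection{Constructible isocrystals}\label{subsec: cons}

The tube $\tube{X}$ of a locally closed subset $X\subset P$ consists of the points of $\fP_K$ whose rank one generalisation specialises into $X$. It is ringed by the restriction of $\cO_{\fP_K}$. For a sheaf $\sG$ on $\fP_K$, let $\sG_X$ be the extension by zero of $\sG|_{\tube{X}}$. This is exact in $\sG$, and $(\sG_X)_{X'}=\sG_{X\cap X'}$. A closed subset $Y$ has an open tube, so there is an exact sequence
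\begin{equation}\label{eqn: loc}
0\to\sG_Y\to\sG\to\sG_{P\setminus Y}\to0.
\end{equation}

Let $p_0,p_1\colon\tube{P}_{\fP^2}\to\fP_K$ be the projections from the tube of the diagonal. A \emph{constructible isocrystal} is an $\cO_{\fP_K}$-module $\sG$ which is coherent on the tubes of some finite partition of $P$ into locally closed subsets, together with a convergent stratification. The latter is an isomorphism $\epsilon\colon p_1^*\sG\to p_0^*\sG$ which is the identity on the diagonal and satisfies the cocycle condition.

Via the connection induced by $\epsilon$, these objects form a full abelian subcategory of $\sD$-modules \cite[Propositions 4.3 and 4.8]{LS16}. The pullback $F^*\sG$ is computed using local lifts of Frobenius, the results for two lifts $F,F'$ being glued by $(F,F')^*\epsilon$. The full subcategory $\bD^b_{\cons,F}(\fP)\subset\bD^b(\sD)$ consists of complexes whose cohomology sheaves are constructible isocrystals of Frobenius type.

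Extension by zero commutes with pullback, as one sees on stalks. Hence $\sG\mapsto\sG_X$ preserves constructible isocrystals and commutes with $F^*$. When $\sG|_{\tube{X}}$ is coherent, it is an isocrystal on $X$ overconvergent along $\overline{X}\setminus X$, in Berthelot's sense. I will call such an object $E$ simply an \emph{isocrystal on $X$}, and write $E_!$ for its extension by zero to $\fP_K$. Recall that any coherent $\cO_{\tube{X}}$-module with an integrable connection is locally free \cite[2.2.3]{Ber96b}.

\begin{lemma}\label{lemma: subquotient}
Inside the category of constructible isocrystals, those of Frobenius type are stable under subquotients.
\end{lemma}

\begin{proof}
It is enough to treat a subquotient $\sH=\sG'/\sG''$ of some $\sG\cong F^{n*}\sG$. By \eqref{eqn: loc}, $\sH$ is an iterated extension of sheaves $\sH_X$, with $X$ connected and $\sG,\sG',\sG''$ coherent on $\tube{X}$. The isocrystal $\sG|_{\tube{X}}$ has finite length. The functor $F^{n*}$ is exact, preserves ranks, and fixes the isomorphism class of this isocrystal, so it permutes its simple constituents. Each constituent therefore has a Frobenius structure, and $\sH|_{\tube{X}}$ is an iterated extension of some of them.
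\end{proof}

\begin{theorem}[{Tsuzuki \cite[\S5.1]{Tsu02}, see also \cite[2.6.8]{Ked07}}]\label{theo: tsuzuki}
Let $\pi\colon Y\to Y_0$ be a finite morphism of $k$-varieties which is \'etale over an open subset $X_0\subset Y_0$. There is a functor $\pi_*$, compatible with Frobenius, from overconvergent isocrystals on the pair $(\pi^{-1}X_0,Y)$ to those on $(X_0,Y_0)$. Every $E$ is a direct summand of $\pi^*\pi_*E$.
\end{theorem}

\subsection{Arithmetic $\sD$-modules}\label{subsec: D}

Suppose that $\fP$ is small. Put $R=\Gamma(\fP,\sD^\dagger)$ and $R^{(m)}=\Gamma(\fP,\widehat{\sD}^{(m)}_{\fP\Q})$, and let
\[ R_\eta=\Big\{\sum_\alpha a_\alpha\partial^{[\alpha]}\;\Big|\;a_\alpha\in A,\ \|a_\alpha\|\eta^{-|\alpha|}\to0\Big\},\qquad \Big\|\sum_\alpha a_\alpha\partial^{[\alpha]}\Big\|_\eta=\max_\alpha\|a_\alpha\|\eta^{-|\alpha|}. \]
By the Leibniz rule, $R_\eta$ is a Banach algebra. The systems of Banach algebras $(R_\eta)$ and $(R^{(m)})$ are mutually cofinal, with union $R$ \cite[\S2.4]{Ber96a}.

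Given $0\neq f\in\cO(P)$, choose a lift to $\cO(\fP)$, again written $f$, and consider the affinoids
\[ V_\lambda=\{|f|\geq\lambda\},\qquad W_\lambda=\{|f|\leq\lambda\}, \]
which cover $\fP_K$. The tube $\tube{D(f)}$ is $\bigcap_\lambda V_\lambda$, and its complement is $\bigcup_\lambda W_\lambda$.

\begin{theorem}[Berthelot]\label{theo: berthelot}
Let $\fP$ be small.
\begin{enumerate}
\item\label{B: perfect} The sheaf $\sD^\dagger$ has no higher cohomology. Every $\cM\in\bD^b_\coh(\sD^\dagger)$ is isomorphic to $\sD^\dagger\otimes_RL$ for a bounded complex $L$ of finitely generated projective $R$-modules. If $\cM$ is a module, $L$ can be taken to be a resolution of $\Gamma(\fP,\cM)$.
\item\label{B: frobenius} If $F$ is a lift of Frobenius and $m$ is large, then $F^*R^{(m)}=A\otimes_{F,A}R^{(m)}$ is a finitely generated projective left $R^{(m+\nu)}$-module.
\item\label{B: isocrystal} An isocrystal $E$ on $D(f)$ extends to a vector bundle with integrable connection on some $V_{\lambda_0}$. For every $\eta$ there is a $\lambda(\eta)\geq\lambda_0$ such that $\|\partial^{[\alpha]}v\|\eta^{|\alpha|}\to0$ whenever $\lambda\geq\lambda(\eta)$ and $v\in E(V_\lambda)$. Summing the series $\sum a_\alpha\partial^{[\alpha]}v$ makes $\sp_*E_!$ into a $\sD^\dagger$-module.
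\end{enumerate}
\end{theorem}

For (1) see \cite[\S3.6]{Ber96a} and \cite[\S4.4]{Ber00}, for (2) see \cite[\S4.1]{Ber00}, and for (3) see \cite[Theorem 4.3.9]{LS07} and \cite[\S4.4]{Ber96a}.

The definition of the category $\bD^b_\hol(\fP)$ of overholonomic complexes will not be needed, only the properties listed next. When $\fP$ is small, call a subvariety $X\subset P$ \emph{principal} if it is smooth, irreducible, and of the form $\overline{X}\cap D(f)$.

\begin{theorem}[Caro, Caro--Tsuzuki]\label{theo: caro}
In \textup{(3)} and \textup{(4)}, assume that $\fP$ is small.
\begin{enumerate}
\item\label{C: thick} Overholonomicity is a local condition, inherited by cohomology sheaves, and $\bD^b_\hol(\fP)$ is thick in $\bD^b_\coh(\sD^\dagger)$. The objects of Frobenius type form a triangulated subcategory $\bD^b_{\hol,F}(\fP)$.
\item\label{C: support} For $X\subset P$ locally closed there are triangulated endofunctors $\RG_X$ of $\bD^b_\hol(\fP)$, commuting with $F^*$, such that $\RG_X\RG_{X'}\cong\RG_{X\cap X'}$. For $Y$ closed there is an exact triangle
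\[ \RG_Y\cM\to\cM\to\RG_{P\setminus Y}\cM\overset{+1}{\to}. \]
Its first term is supported on $Y$, and its first map is an isomorphism if $\cM$ is supported on $Y$.
\item\label{C: sp} For $X$ principal there is an additive functor $\sp_+$, commuting with $F^*$, from isocrystals on $X$ to $\sD^\dagger$-modules. For $X=D(f)$ it is $E\mapsto\sp_*E_!$. If $E$ has a Frobenius structure, then $\sp_+E$ is overholonomic, and $\RG_{X'}\sp_+E$ is a shift of $\sp_+(E|_{X'})$ for every principal $X'\subset X$.
\item\label{C: generic} Let $\cM$ be an overholonomic module with a Frobenius structure, supported on a closed subset $Y\neq\emptyset$. Then $\RG_X\cM\cong\sp_+E$ for some principal $X$, open in $Y$, and some isocrystal $E$ on $X$ with a Frobenius structure.
\end{enumerate}
\end{theorem}

For (1) see \cite[\S3]{Car09} and \cite[\S1.1]{Abe18}, and for (2) see \cite[\S1.1]{AC18}. Part (3) combines \cite[\S4.2]{Car11} with \cite[\S2.3]{CT12}, and (4) is \cite[Lemme 6.2.1]{Car11}.

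\subsection{Limits and colimits}

Let $B$ be an affinoid algebra, and write $c_0(N)$ for the null sequences in a Banach module $N$. I call a Banach $B$-module \emph{projective} if it is a topological direct summand of $c_0(B)$. Examples are finitely generated projective modules, and the left $A$-module $R_\eta$ (rescale the basis $\partial^{[\alpha]}$). Maps and homotopies between complexes of Banach modules are understood to be continuous and linear, and $\Hom^c_B$ denotes the complex of continuous linear maps.

\begin{lemma}\label{lemma: baire}
Let $C_0\to C_1\to\cdots$ be complexes of Banach $B$-modules whose colimit is acyclic, and let $Q$ be a bounded complex of projective Banach $B$-modules. Then
\[ \colim_n\,Q\hot_BC_n\qquad\text{and}\qquad\colim_n\,\Hom^c_B(Q,C_n) \]
are acyclic.
\end{lemma}

\begin{proof}
By taking cones and summands, I may assume that $Q=c_0(B)$. The two functors then send $C_n$ to the complexes of null sequences and of bounded sequences in $C_n$.

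Let $Z\subset C_n^i$ be the Banach space of cycles. By hypothesis, $Z$ is the union over $n'\geq n$ of the images of the Banach spaces $Z\times_{C^i_{n'}}C^{i-1}_{n'}$. By Baire's theorem one of these images is not meagre, and the corresponding projection is then surjective and open by the open mapping theorem. For this $n'$, every null (resp.\ bounded) sequence in $Z$ becomes the boundary of a null (resp.\ bounded) sequence in $C^{i-1}_{n'}$.
\end{proof}

The case of a constant system says that $Q\hot_B-$ and $\Hom^c_B(Q,-)$ preserve exactness.

Call an inverse system of complexes $(C_\eta)$ \emph{negligible} if for every $\eta$ there is an $\eta'$ such that $H^*(C_{\eta'})\to H^*(C_\eta)$ is zero. Long exact sequences show that this property is stable under cones and summands. If a negligible system has surjective transition maps, then its limit is acyclic, by the Milnor exact sequence.

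\section{Local generators}\label{sec: generators}

Throughout this section $\fP$ is small.

\subsection{Extending isocrystals}

\begin{definition}
A \emph{basic} isocrystal is an isocrystal on $D(f)$, for some $0\neq f\in\cO(P)$, which admits a Frobenius structure.
\end{definition}

\begin{lemma}\label{lemma: extend}
Let $E$ be an isocrystal with a Frobenius structure on a non-empty locally closed $X\subset P$. Then there exist a basic isocrystal $E'$ on some $D(f)$, and a principal $X'\subset D(f)$ which is open in $X$, such that $E|_{X'}$ is a direct summand of $E'|_{X'}$.
\end{lemma}

\begin{proof}
Shrink $X$ to make it irreducible, and let $Y$ be its reduced closure. Since $k$ is perfect, the separable form of Noether normalisation \cite[Theorem 4.2.2]{HS06} gives a finite, surjective, generically \'etale map $\pi\colon Y\to\A^r_k$. Since $P$ is affine, this extends to a map $\tilde\pi\colon P\to\A^r_k$.

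Choose a non-zero polynomial $h$ vanishing on the images of $Y\setminus X$ and of the non-\'etale locus of $\pi$. Put $f=h\circ\tilde\pi$ and $X'=Y\cap D(f)$. Then $E'=\tilde\pi^*\pi_*(E|_{X'})$ is an isocrystal on the pair $(D(f),P)$ which restricts to $\pi^*\pi_*(E|_{X'})$ on $X'$. It has the required properties by Theorem \ref{theo: tsuzuki}.
\end{proof}

\subsection{D\'evissage}

Let $\cT(\fP)\subset\bD^b_\coh(\sD^\dagger)$ and $\cT(\fP_K)\subset\bD^b(\sD)$ be the thick subcategories generated by the objects $\sp_+E$ and $E_!$ respectively, for $E$ basic.

\begin{proposition}\label{prop: generators}
There are inclusions $\bD^b_{\hol,F}(\fP)\subset\cT(\fP)\subset\bD^b_\hol(\fP)$ and $\bD^b_{\cons,F}(\fP)\subset\cT(\fP_K)$.
\end{proposition}

\begin{proof}
That $\cT(\fP)\subset\bD^b_\hol(\fP)$ follows from parts (\ref{C: thick}) and (\ref{C: sp}) of Theorem \ref{theo: caro}.

For $0\neq g\in\cO(P)$, the functor $\RG_{D(g)}$ sends generators of $\cT(\fP)$ to generators, so it preserves $\cT(\fP)$. By the localisation triangle so does $\RG_{V(g)}$, and by composition so does $\RG_{X'}$ for any principal $X'$. In the same way, \eqref{eqn: loc} shows that $\sG\mapsto\sG_{X'}$ preserves $\cT(\fP_K)$. In the situation of Lemma \ref{lemma: extend}, $\sp_+(E|_{X'})$ is a summand of a shift of $\RG_{X'}\sp_+E'$, and $(E|_{X'})_!$ is a summand of $(E'_!)_{X'}$. Hence
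\begin{equation}\label{eqn: summand}
\sp_+(E|_{X'})\in\cT(\fP),\qquad (E|_{X'})_!\in\cT(\fP_K).
\end{equation}

Now let $\cM$ be an overholonomic module with a Frobenius structure, supported on a closed subset $Y\neq\emptyset$. By Theorem \ref{theo: caro}(\ref{C: generic}) and \eqref{eqn: summand}, there is a non-empty open $X'\subset Y$ with $\RG_{X'}\cM\in\cT(\fP)$. Consider the triangle
\[ \RG_{Y\setminus X'}\cM\to\cM\to\RG_{X'}\cM\overset{+1}{\to}. \]
The cohomology sheaves of its first term are overholonomic, have Frobenius structures, and are supported on $Y\setminus X'$. So $\cM\in\cT(\fP)$ by Noetherian induction, and therefore $\bD^b_{\hol,F}(\fP)\subset\cT(\fP)$.

Similarly, let $\sG=\sG_Y$ be a constructible isocrystal with a Frobenius structure. It is coherent on the tube of a non-empty open subset of $Y$, so $\sG_{X'}\in\cT(\fP_K)$ for some non-empty open $X'\subset Y$. The same induction applies to $0\to\sG_{Y\setminus X'}\to\sG\to\sG_{X'}\to0$.
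\end{proof}

\section{Rigidification as a tensor product}\label{sec: tensor}

In this section $\fP$ is arbitrary.

\subsection{Sheaves of operators}\label{subsec: operators}

Let $x\colon Z\to\fP_K$ be a morphism of analytic varieties. Suppose that $U\subset Z$ is an affinoid open which maps into $\fU_K$ for some small open $\fU\subset\fP$. With $A$, $R^{(m)}$ and $R_\eta$ referring to $\fU$, define
\[ \sR_x(U)=\colim_m\,\cO(U)\hot_AR^{(m)}=\colim_\eta\,\cO(U)\hot_AR_\eta. \]
Its elements are the series $\sum b_\alpha\otimes\partial^{[\alpha]}$ whose coefficients $b_\alpha\in\cO(U)$ tend to zero geometrically. It is therefore unchanged by shrinking $\fU$, and so is independent of $\fU$.

By Tate's acyclicity theorem and exactness of $c_0$, the augmented \v{C}ech complex of $\cO(-)\hot_AR_\eta$ is exact for every finite affinoid cover of $U$. Hence $\sR_x$ defines a sheaf on $Z$, with no higher cohomology on any such $U$. It is a left $\cO_Z$-module and a right $(\sp\circ x)^{-1}\sD^\dagger$-module.

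A series as above acts as the operator
\[ A\to\cO(U),\qquad a\mapsto\sum_\alpha b_\alpha\,x^*(\partial^{[\alpha]}a). \]
The $\cO(U)$-linear extension of this operator sends $(1\otimes t-x^*t\otimes1)^\alpha\in\cO(U)\otimes_KA$ to $b_\alpha$. I can therefore regard $\sR_x(U)$ as a subset of $\Hom_K(A,\cO(U))$, on which $R$ acts by precomposition.

\begin{lemma}\label{lemma: taylor}
Suppose that $(x,y)\colon Z\to\fP_K^2$ factors through $\tube{P}_{\fP^2}$. Then $\sp\circ x=\sp\circ y$, and $\sR_x=\sR_y$ as sheaves of operators.
\end{lemma}

\begin{proof}
The first claim holds because the diagonal of $P^2$ is closed. On an affinoid $U$ as above, the functions $\xi_i=y^*t_i-x^*t_i$ are topologically nilpotent, so $\xi^\beta$ tends to zero geometrically. Taylor's formula $y^*=\sum_\beta\xi^\beta x^*\partial^{[\beta]}$ gives
\[ \sum_\alpha b_\alpha\,y^*\partial^{[\alpha]}=\sum_\gamma\Big(\sum_{\alpha+\beta=\gamma}\binom{\gamma}{\alpha}b_\alpha\xi^\beta\Big)x^*\partial^{[\gamma]}. \]
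Thus $\sR_y(U)\subset\sR_x(U)$, and the situation is symmetric.
\end{proof}

When $x$ is the identity, I write $\sR$ for $\sR_x$. Postcomposition of operators makes $\sR$ into a left $\sD$-module. If $\fP$ is small, the subsheaves $\sR_\eta\colon U\mapsto\cO(U)\hot_AR_\eta$ are $\sD$-submodules.

\begin{definition}
For $\cM\in\bD^-(\sD^\dagger)$, put
\[ \Phi\cM=\sR\otimes^\bL_{\sD^\dagger}\cM\in\bD^-(\sD),\qquad\Phi_x\cM=\sR_x\otimes^\bL_{\sD^\dagger}\cM\in\bD^-(\cO_Z). \]
\end{definition}

The functor $\Phi$ commutes with restriction to, and extension by zero from, open formal subschemes of $\fP$. For a morphism $g\colon Z'\to Z$, postcomposition with $g^*$ defines $g^{-1}\sR_x\to\sR_{xg}$, and hence base change maps $\bL g^*\Phi_x\cM\to\Phi_{xg}\cM$. These are transitive, and compatible with the equalities of Lemma \ref{lemma: taylor}.

\subsection{Comparison with completed pullback}

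Let me recall how $\sp^!$ is defined in \cite{Laz23}. By \cite[\S4.2]{Ber02}, the functor $\cM^{(\bullet)}\mapsto\colim_m\cM^{(m)}_\Q$ identifies the coherent objects in a localisation of the derived category of inductive systems of $\widehat{\sD}^{(\bullet)}_\fP$-modules with $\bD^b_\coh(\sD^\dagger)$. If $\cM^{(\bullet)}$ corresponds to $\cM$, then
\[ \sp^!\cM[\dim\fP]=\colim_{m,\fP'}\ \sp_{\fP'}^{-1}\Big(\bR\varprojlim_n\,\cO_{P'_n}\otimes^\bL_{\cO_\fP}\cM^{(m)}\Big)_\Q. \]
Here $\fP'$ runs over the admissible blowups of $\fP$, and $P'_n$ is the reduction of $\fP'$ modulo $\varpi^{n+1}$. For each $\fP'$, the derivations $\varpi^N\partial_i$ preserve $\cO_{\fP'}$ when $N$ is large. They act on the tensor product by the Leibniz rule, and this gives the $\sD$-module structure.

\begin{proposition}\label{prop: comparison}
On $\bD^b_\coh(\sD^\dagger)$ there is a natural isomorphism $\Phi\cong\sp^![\dim\fP]$.
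\end{proposition}

\begin{proof}
First take $\cM^{(\bullet)}=\widehat{\sD}^{(\bullet)}_\fP$. Over a small open, $\cO_{P'_n}\otimes^\bL_{\cO_\fP}\widehat{\sD}^{(m)}_\fP$ is the free $\cO_{P'_n}$-module on the level $m$ divided powers of the $\partial_i$. So there are no higher derived limits. After tensoring with $\Q$, the sections of the limit over an affine open $\mathfrak{W}\subset\fP'$ are $\cO(\mathfrak{W}_K)\hot_AR^{(m)}$. The $\mathfrak{W}_K$ form a basis of $\fP_K$, and thus the colimit is the bimodule $\sR$.

In general, represent $\cM^{(\bullet)}$ by a bounded above complex of flat $\widehat{\sD}^{(\bullet)}_\fP$-modules. By the above, these are acyclic for $\cO_{P'_n}\otimes_{\cO_\fP}-$. The multiplication maps
\[ \Big(\varprojlim_n\,\cO_{P'_n}\otimes_{\cO_\fP}\widehat{\sD}^{(m)}_\fP\Big)\otimes_{\widehat{\sD}^{(m)}_\fP}\cM^{(m)}\to\varprojlim_n\,\cO_{P'_n}\otimes_{\cO_\fP}\cM^{(m)}\to\bR\varprojlim_n\,\cO_{P'_n}\otimes_{\cO_\fP}\cM^{(m)} \]
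are compatible with $m$, with $\fP'$, and with the derivations. Their colimit is a morphism of triangulated functors $\Phi\to\sp^![\dim\fP]$, which is an isomorphism on $\sD^\dagger$.

Whether it is an isomorphism on a given object is a local question, since admissible blowups of an open subscheme extend to $\fP$. For small $\fP$, the thick subcategory generated by $\sD^\dagger$ is all of $\bD^b_\coh(\sD^\dagger)$, by Theorem \ref{theo: berthelot}(\ref{B: perfect}).
\end{proof}

From now on I work with $\Phi$.

\section{Rigidification of isocrystals}\label{sec: isocrystals}

\subsection{Factorisation through vector bundles}

The following notation remains in force until the end of \S\ref{sec: ff}.

\begin{setup}\label{setup}
Let $\fP$ be small, and let $E$ be an isocrystal on $D(f)$ such that $\cM=\sp_*E_!$ is a coherent $\sD^\dagger$-module. By Theorem \ref{theo: caro}(\ref{C: sp}), this holds if $E$ is basic.

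Choose a finite resolution $L\to\Gamma(\fP,\cM)=\colim_\lambda E(V_\lambda)$ by finitely generated projective $R$-modules. Since $L$ is described by finitely many matrices, it comes from a bounded complex $L_{\eta_0}$ of finitely generated projective modules over some $R_{\eta_0}$. For $\eta\geq\eta_0$, put
\[ L_\eta=R_\eta\otimes_{R_{\eta_0}}L_{\eta_0},\qquad\sL_\eta=\sR_\eta\otimes_{R_\eta}L_\eta. \]
For an affinoid open $U$, $\sL_\eta(U)=\cO(U)\hot_AL_\eta$ is a bounded complex of projective Banach $\cO(U)$-modules. The complex $\Phi\cM=\sR\otimes_RL$ is the increasing union of the $\sL_\eta$.

By Theorem \ref{theo: berthelot}(\ref{B: isocrystal}) and the uniform boundedness principle, $E(V_\lambda)$ is a Banach $R_\eta$-module for $\lambda\geq\lambda(\eta)$. Since $H^0(L_{\eta_0})$ is finitely presented, the augmentation of $L_{\eta_0}$ factors through some $E(V_\lambda)$. After increasing the $\lambda(\eta)$, I therefore obtain compatible continuous $R_\eta$-linear maps
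\[ e\colon L_\eta\to E(V_\lambda),\qquad\lambda\geq\lambda(\eta). \]
I also write $e$ for their $\cO$-linear extensions, which are horizontal.
\end{setup}

\begin{proposition}\label{prop: factor}
Fix $\eta\geq\eta_0$ and $\lambda$. The following hold for all $\eta'$ sufficiently close to $1$.
\begin{enumerate}
\item\label{F: W} The transition map $\sL_\eta(W_\lambda)\to\sL_{\eta'}(W_\lambda)$ is homotopic to zero.
\item\label{F: V} If $\lambda\geq\lambda(\eta)$, the transition map $\sL_\eta(V_\lambda)\to\sL_{\eta'}(V_\lambda)$ is homotopic to a composite
\[ \sL_\eta(V_\lambda)\overset{e}{\longrightarrow}E(V_\lambda)\overset{s}{\longrightarrow}\sL_{\eta'}(V_\lambda), \]
where $es\colon E(V_\lambda)\to E(V_\mu)$ is the restriction map for $\mu$ close to $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U$ be either $W_\lambda$ or $V_\lambda$, and accordingly let $(\rho,g)$ be either $(\lambda,f-T)$ or $(\lambda^{-1},1-fT)$. Since $A$ is a domain,
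\[ Q_U=\big[A\langle\rho^{-1}T\rangle\overset{g}{\longrightarrow}A\langle\rho^{-1}T\rangle\big] \]
is a resolution of $\cO(U)$ by projective Banach $A$-modules. The terms of $L_\eta$ are projective, so $Q_U\hot_AL_\eta\to\sL_\eta(U)$ is a quasi-isomorphism.

I claim that $Q_U\hot_AE(V_\mu)\to E(U\cap V_\mu)$ is also a quasi-isomorphism when $\mu>\max(\lambda,\lambda_0)$. As $E$ is a vector bundle, it suffices to check this with $\cO$ in place of $E$. On $V_\mu$ we have $|f^{-1}|\leq\mu^{-1}<\lambda^{-1}$. So in the first case $g=f(1-f^{-1}T)$ is a unit of $\cO(V_\mu)\langle\rho^{-1}T\rangle$, and $U\cap V_\mu$ is empty. In the second case $g=-f(T-f^{-1})$ is injective with cokernel $\cO(V_\mu)$, and $U\cap V_\mu=V_\mu$.

Choose sequences $\eta_n,\mu_n$ increasing to $1$, with $\mu_n>\max(\lambda,\lambda(\eta_n))$. The cones of $e\colon L_{\eta_n}\to E(V_{\mu_n})$ have acyclic colimit. Applying Lemma \ref{lemma: baire} with $Q_U\hot_A-$, so do the cones of
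\[ e\colon\sL_{\eta_n}(U)\to E(U\cap V_{\mu_n}). \]
Now apply Lemma \ref{lemma: baire} again, this time over $\cO(U)$ and with $\Hom^c$. Writing $[-,-]$ for homotopy classes of maps, it shows that
\begin{equation}\label{eqn: homotopy}
e\colon\colim_n\,[Q,\sL_{\eta_n}(U)]\longrightarrow\colim_n\,[Q,E(U\cap V_{\mu_n})]
\end{equation}
is bijective for every bounded complex $Q$ of projective Banach $\cO(U)$-modules.

For $U=W_\lambda$ the target is zero, and taking $Q=\sL_\eta(U)$ gives (1). For $U=V_\lambda$, surjectivity with $Q=E(V_\lambda)$ gives a map $s$ lifting the restriction map. Then $se$ and the transition map have the same image under \eqref{eqn: homotopy} with $Q=\sL_\eta(U)$, and injectivity gives (2).
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor: Phi E}
There is an isomorphism $\Phi\cM\cong E_!$ in $\bD(\sD)$. For every $x\colon Z\to\fP_K$, the base change map $\bL x^*\Phi\cM\to\Phi_x\cM$ is an isomorphism.
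\end{corollary}

\begin{proof}
The complex $\Phi_x\cM$ is the colimit of the complexes of sheaves $U\mapsto\cO(U)\hot_AL_\eta$ on $Z$. The sheaf $x^*E_!$ is the pushforward of $x^*E$ from the closed subset $x^{-1}\tube{D(f)}$. Hence $e$ induces a map $e_x\colon\Phi_x\cM\to x^*E_!$, which is $\sD$-linear when $x$ is the identity.

Being continuous and linear, the maps and homotopies of Proposition \ref{prop: factor} extend to these sheaves over $x^{-1}W_\lambda$ and $x^{-1}V_\lambda$. At a point lying over some $W_\lambda$, the stalk of $x^*E_!$ is zero, and that of $\Phi_x\cM$ is acyclic by (\ref{F: W}). Any other point lies over every $V_\lambda$. There, (\ref{F: V}) shows that $e_x$ is surjective on the cohomology of the stalk, because $es$ is the identity. It is also injective, because a class at level $\eta$ which is killed by $e$ vanishes at level $\eta'$. So $e_x$ is a quasi-isomorphism.

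Finally, the composite $\bL x^*\Phi\cM\to\Phi_x\cM\to x^*E_!$ is the derived pullback of $e_{\mathrm{id}}$, since $E_!$ has free stalks. It is therefore an isomorphism, and so is the base change map.
\end{proof}

\section{Full faithfulness}\label{sec: ff}

Choose a resolution $\sR\to\sI$ by injective $\sD$-modules. These are also injective $\cO$-modules, since $\sD$ is flat over $\cO=\cO_{\fP_K}$. For an affinoid open $U$, I write $\Hom^c(-,\sR(U))$ for $\colim_\zeta\Hom^c(-,\sR_\zeta(U))$. In particular this applies to $R=\sR(\fP_K)$.

The $\cO$-linear (or $A$-linear) maps between two modules with integrable connection carry commuting operators $\nabla_i\phi=\partial_i\phi-\phi\partial_i$. Let $\DR$ denote the associated Koszul complex. There are then maps of inverse systems
\begin{equation}\label{eqn: two maps}
\Hom_R(L,R)\overset{u}{\longrightarrow}\DR\Hom^c_A(L_\eta,R)\overset{v}{\longrightarrow}\DR\Hom_\cO(\sL_\eta,\sI).
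\end{equation}
Here $u$ is restriction to $L_\eta$. The map $v$ extends a continuous map $L_\eta\to R$ to a map of sheaves $\sL_\eta\to\sR$, and composes with $\sR\to\sI$. I will show that both maps have negligible cones.

\subsection{A Poincar\'e lemma}

\begin{lemma}\label{lemma: poincare}
The cone of $u$ is negligible.
\end{lemma}

\begin{proof}
The map $u$ makes sense for any bounded complex $L_{\eta_0}$ of finitely generated projective $R_{\eta_0}$-modules. By taking cones and summands, it suffices to treat $L_{\eta_0}=R_{\eta_0}$.

Let $\xi_1,\ldots,\xi_d$ be central variables. Sending $\phi$ to $\sum_\alpha\phi(\partial^{[\alpha]})\xi^\alpha$ identifies $\Hom^c_A(R_\eta,R)$ with the ring
\[ S_\eta=\Big\{\sum_\alpha r_\alpha\xi^\alpha\;\Big|\;\text{for some }\zeta,\text{ all }r_\alpha\in R_\zeta\text{ and }\sup_\alpha\|r_\alpha\|_\zeta\,\eta^{|\alpha|}<\infty\Big\}. \]
Under this identification $\nabla_i=\partial_i-\partial/\partial\xi_i$, with $\partial_i$ acting by left multiplication, and $u(r)=\tau r$, where $\tau=\sum_\alpha\partial^{[\alpha]}\xi^\alpha$.

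Now $\tau$ is a unit of $S_\eta$, with inverse $\tau(-\xi)$, and $\partial\tau/\partial\xi_i=\partial_i\tau$. Hence $\nabla_i(\tau w)=-\tau\,\partial w/\partial\xi_i$ for all $w\in S_\eta$. Up to signs, multiplication by $\tau^{-1}$ therefore turns $u$ into the inclusion of the constants $R$ into the de\thinspace Rham complex of $S_\eta$ in the variables $\xi$.

The usual homotopy for this inclusion contracts a non-constant monomial form $\xi^\alpha d\xi_I$ with the Euler vector field, and divides by the integer $n=|\alpha|+|I|$. Since $|1/n|\leq n$, it sends forms over $S_{\eta'}$ to forms over $S_\eta$ whenever $\eta'>\eta$. So these transition maps are zero on the cohomology of the cone.
\end{proof}

\subsection{Automatic continuity}

\begin{lemma}\label{lemma: continuity}
The cone of $v$ is negligible.
\end{lemma}

\begin{proof}
Let $U$ be an affinoid open, $Q$ a bounded complex of projective Banach $\cO(U)$-modules, and $\widetilde{Q}$ the complex of sheaves $U'\mapsto\cO(U')\hot_{\cO(U)}Q$ on $U$. For an affinoid $U'\subset U$, put
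\[ C(U',Q)=\Cone\Big(\Hom^c_{\cO(U)}(Q,\sR(U'))\to\Hom_{\cO_{U'}}(\widetilde{Q}|_{U'},\sI|_{U'})\Big). \]
This depends only on $\widetilde{Q}(U')$. It is functorial in $U'$ and $Q$, and takes homotopies in $Q$ to homotopies compatible with restriction in $U'$. It is acyclic when $Q$ is a finitely generated projective module, because $\sR$ has no higher cohomology on $U'$.

Write $C_\eta(U)=C(U,L_\eta)$. The cone of $v$ has a finite filtration whose graded pieces are shifts of $C_\eta(\fP_K)$, so I need to show that this last system is negligible.

Fix $\eta_1$, choose $\lambda\geq\lambda(\eta_1)$, and put $V=V_\lambda$ and $W=W_\lambda$. For every $\eta$, the sequence
\[ 0\to C_\eta(\fP_K)\to C_\eta(V)\oplus C_\eta(W)\to C_\eta(V\cap W)\to0 \]
is exact. For the terms $\Hom^c$, this follows from exactness of the \v{C}ech complex of $\sR_\zeta$ and projectivity of the terms of $L_\eta$. For the other terms, it holds because sheaves of homomorphisms into an injective module are flasque. Setting
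\[ G(Q)=\Cone\big(C(V,Q)\to C(V\cap W,Q)\big)[-1], \]
I obtain exact sequences
\[ H^iG(\sL_\eta(V))\to H^iC_\eta(\fP_K)\to H^iC_\eta(W), \]
which are natural in $\eta$.

The functor $G$ respects homotopies, and $G(E(V))$ is acyclic. So by Proposition \ref{prop: factor}(\ref{F: V}), there is an $\eta_2$ such that the transition from $\eta_2$ to $\eta_1$ is zero on the left hand terms. By Proposition \ref{prop: factor}(\ref{F: W}), there is an $\eta_3$ such that the transition from $\eta_3$ to $\eta_2$ is zero on the right hand terms. The transition from $\eta_3$ to $\eta_1$ is then zero on the middle terms.
\end{proof}

\begin{theorem}\label{theo: ff}
Let $\cM$ be as in Setup \ref{setup}. Then for every $\cN\in\bD^b_\coh(\sD^\dagger)$, the map
\[ \Hom_{\bD(\sD^\dagger)}(\cM,\cN)\to\Hom_{\bD(\sD)}(\Phi\cM,\Phi\cN) \]
is bijective.
\end{theorem}

\begin{proof}
By Theorem \ref{theo: berthelot}(\ref{B: perfect}), it suffices to treat the objects $\cN=\sD^\dagger[i]$. For these, the map in question is obtained by applying $H^i$ to the first of the two maps
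\[ \Hom_R(L,R)\to\Hom_\sD(\sR\otimes_RL,\sI)\to\DR\Hom_\cO(\sR\otimes_RL,\sI). \]
The second map is a quasi-isomorphism, since it arises by applying $\Hom_\sD(-,\sI)$ to the Spencer resolution of $\sR\otimes_RL$. The composite is the limit over $\eta$ of the maps $vu$ in \eqref{eqn: two maps}.

The cones of $vu$ form a negligible system, by Lemmas \ref{lemma: poincare} and \ref{lemma: continuity}. Their transition maps are surjective, because $\sL_\eta\to\sL_{\eta'}$ is injective and the terms of $\sI$ are injective. Hence their limit is acyclic.
\end{proof}

\section{The overconvergent Riemann--Hilbert correspondence}\label{sec: RH}

Let $\fP$ be arbitrary again. Define $\cC(\fP)\subset\bD^b_\coh(\sD^\dagger)$ to consist of the objects which lie in $\cT(\fU)$ on each member $\fU$ of some cover by small opens. Basic isocrystals are stable under restriction to small opens and under $F^*$. Hence $\cC(\fP)$ is thick, and stable under restriction and $F^*$. By Proposition \ref{prop: generators},
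\[ \bD^b_{\hol,F}(\fP)\subset\cC(\fP)\subset\bD^b_\hol(\fP). \]

\subsection{Constructibility and Frobenius}

\begin{proposition}\label{prop: constructible}
Let $\cM\in\cC(\fP)$. Then $\Phi\cM$ is bounded, each $\sH=\cH^i(\Phi\cM)$ is a constructible isocrystal, and $\cH^i(\Phi F^*\cM)\cong F^*\sH$.
\end{proposition}

\begin{proof}
Consider the following two properties of $\cM$:
\begin{itemize}
\item $\Phi\cM$ is bounded, and has coherent cohomology on the tubes of some finite partition of $P$ into locally closed subsets;
\item $\bL x^*\Phi\cM\to\Phi_x\cM$ is an isomorphism for every $x$.
\end{itemize}
Both are local and define thick subcategories, so by Corollary \ref{cor: Phi E} they hold on $\cC(\fP)$. The cohomology sheaves of $\Phi\cM$ carry integrable connections, so they are locally free on these tubes, and hence flat. Base change therefore gives isomorphisms
\begin{equation}\label{eqn: base change}
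x^*\sH\isomto\cH^i(\Phi_x\cM).
\end{equation}

On $\tube{P}_{\fP^2}$, Lemma \ref{lemma: taylor} now provides an isomorphism
\[ \epsilon\colon p_1^*\sH\cong\cH^i(\Phi_{p_1}\cM)=\cH^i(\Phi_{p_0}\cM)\cong p_0^*\sH. \]
By transitivity of base change, its pullback along any $(x,y)\colon Z\to\tube{P}_{\fP^2}$ corresponds under \eqref{eqn: base change} to the equality $\sR_y=\sR_x$. It follows that $\epsilon$ is the identity on the diagonal and satisfies the cocycle condition. On the first infinitesimal neighbourhood of the diagonal, every local section $\theta$ of $\sR$ satisfies
\[ p_1^*\circ\theta=p_0^*\circ\theta+\sum_j(p_1^*t_j-p_0^*t_j)\,p_0^*\circ\partial_j\theta. \]
Tensoring with a flat resolution of $\cM$ shows that $\epsilon$ induces the given connection on $\sH$. Thus $\sH$ is a constructible isocrystal.

For the last claim, let $F$ be a local lift of Frobenius. I regard it as a $K$-morphism by twisting the $K$-structure of its source by $\sigma$. By Lemma \ref{lemma: taylor}, $\sR_F$ does not depend on the lift. It is therefore defined on all of $\fP_K$, and it is a left $\sD$-module by postcomposition. Berthelot's bimodule $F^*\sD^\dagger$ is glued by the same Taylor formula, so it equals $\sp_*\sR_F$, and $F^*\cM=F^*\sD^\dagger\otimes_{\sD^\dagger}\cM$.

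Over a small open, Theorem \ref{theo: berthelot}(\ref{B: frobenius}) gives
\[ \big(\cO(U)\hot_AR^{(m+\nu)}\big)\otimes^\bL_{R^{(m+\nu)}}F^*R^{(m)}=\cO(U)\hot_AF^*R^{(m)}=\cO(U)\hot_{F,A}R^{(m)}. \]
In the colimit over $m$, this says that composition of operators is an isomorphism $\sR\otimes^\bL_{\sD^\dagger}F^*\sD^\dagger\to\sR_F$. Hence $\Phi F^*\cM\cong\Phi_F\cM$.

For each local lift, \eqref{eqn: base change} gives an isomorphism $F^*\sH\cong\cH^i(\Phi_F\cM)$, which is horizontal by the chain rule. The isomorphisms for two lifts $F,F'$ differ by $(F,F')^*\epsilon$, as noted above. They therefore glue.
\end{proof}

\subsection{The equivalence}

\begin{theorem}\label{theo: main}
For every smooth formal scheme $\fP$, the functor $\sp^!$ induces an equivalence of categories
\[ \bD^b_{\hol,F}(\fP)\isomto\bD^b_{\cons,F}(\fP). \]
\end{theorem}

\begin{proof}
By Proposition \ref{prop: comparison}, I may replace $\sp^!$ by $\Phi$.

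I first show that $\Phi$ is fully faithful on $\cC(\fP)$. If $\fP$ is small and $\cM\in\cT(\fP)$, then $\Hom(\cM,\cN)\to\Hom(\Phi\cM,\Phi\cN)$ is bijective for all coherent $\cN$, by Theorem \ref{theo: ff} and passage to cones and summands. Now suppose that $\fP=\fU_1\cup\fU_2$, and let $j_1,j_2,j_{12}$ be the inclusions of $\fU_1,\fU_2,\fU_1\cap\fU_2$. The functor $\Phi$ carries the Mayer--Vietoris triangle
\begin{equation}\label{eqn: MV}
j_{12!}j_{12}^{-1}\cM\to j_{1!}j_1^{-1}\cM\oplus j_{2!}j_2^{-1}\cM\to\cM\overset{+1}{\to}
\end{equation}
to the corresponding triangle for $\Phi\cM$ and the cover $\fP_K=\fU_{1K}\cup\fU_{2K}$. The general case follows from the five lemma, by induction on the size of a cover by small opens $\fU$ with $\cM|_\fU\in\cT(\fU)$.

Next, I show that $\Phi$ maps $\bD^b_{\hol,F}(\fP)$ into $\bD^b_{\cons,F}(\fP)$. By Proposition \ref{prop: constructible} and Lemma \ref{lemma: subquotient}, the objects $\cM\in\cC(\fP)$ with $\Phi\cM\in\bD^b_{\cons,F}(\fP)$ form a triangulated subcategory. By the last assertion of that proposition, it contains all overholonomic modules with a Frobenius structure. It therefore contains $\bD^b_{\hol,F}(\fP)$.

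It remains to prove essential surjectivity. The essential image of $\bD^b_{\hol,F}(\fP)$ is triangulated, so it suffices to show that it contains every constructible isocrystal $\sG$ with $F^{n*}\sG\cong\sG$. I claim that $\sG\cong\Phi\cM$ for some $\cM\in\cC(\fP)$.

Suppose first that $\fP$ is small. Idempotents split in $\bD(\sD^\dagger)$, which has countable direct sums \cite[Proposition 3.2]{BN93}, and hence they split in $\cT(\fP)$. By full faithfulness, the essential image of $\cT(\fP)$ is therefore thick. It contains $\cT(\fP_K)$ by Corollary \ref{cor: Phi E}, and so it contains $\sG$ by Proposition \ref{prop: generators}.

In general, I argue by induction on the size of a cover by small opens. I may then assume that $\fP=\fU_1\cup\fU_2$, and that $\sG|_{\fU_{iK}}\cong\Phi\cM_i$ with $\cM_i\in\cC(\fU_i)$. By full faithfulness, the resulting isomorphism over $(\fU_1\cap\fU_2)_K$ comes from an identification of the restrictions of $\cM_1$ and $\cM_2$ with a single object $\cM_{12}$. Let $\cM$ be a cone of the difference map
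\[ j_{12!}\cM_{12}\to j_{1!}\cM_1\oplus j_{2!}\cM_2. \]
It restricts to $\cM_i$ on $\fU_i$, so it lies in $\cC(\fP)$. Comparison with the triangle \eqref{eqn: MV} for $\sG$ shows that $\Phi\cM\cong\sG$, which proves the claim.

Finally, Proposition \ref{prop: constructible} shows that $\Phi F^{n*}\cM$ is concentrated in degree zero, where it is $F^{n*}\sG\cong\sG$. By full faithfulness on $\cC(\fP)$, it follows that $F^{n*}\cM\cong\cM$. The cohomology sheaves of $\cM$ are thus overholonomic modules with Frobenius structures, and so $\cM\in\bD^b_{\hol,F}(\fP)$.
\end{proof}

\end{document}
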